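# DHR GAUGE GROUPS, KAC ALGEBRAS, AND WZW FUSION RULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all sets of superselection sectors that are governed by a DHR gauge group, or by a Hopf algebra, in the WZW theories of all simple Lie algebras at all levels and in the $c=1$ circle and orbifold theories. We do the same for the untwisted sectors of all charge conjugation orbifolds of lattice theories. For the untwisted sectors of the $c=1$ orbifolds and of the level two $\widehat{\mathfrak{so}}(2N)$ theories, $N\ge2$, no gauge group exists. Their gauge symmetry is a unique Kac algebra with the fusion rules of the generalized quaternion group, and it never extends to the twisted sectors.

## 1 Introduction

The fusion rules of a local quantum field theory say which superselection sectors occur in a product, but not how products associate. For permutation group statistics both pieces of information are supplied by a compact gauge group acting on an algebra of charged fields [1]. For braid group statistics one must in general resort to weak quasi-Hopf algebras [2].

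Böckenhauer and Fuchs [3] argued that an ordinary group still suffices for several series of conformal field theories. They proposed $\mathbb Z_{2N}$ for the $c=1$ circle theories and for level one $\widehat{\mathfrak{sl}}(2N)$. They proposed the generalized quaternion group ${\rm Q}_N$ for the untwisted sectors of the $c=1$ orbifolds ${\sf Orb}_N$ and of level two $\widehat{\mathfrak{so}}(2N)$. Their evidence, which they did not present as a proof, came from fusion rules and characters. They left $\widehat{\mathfrak{so}}(2N+1)$ aside, and asked whether the twisted sectors can be included when $N$ is a square.

Our aim is to decide such questions for every WZW theory and every set of its sectors. Call a set $\mathcal C$ of sectors *closed* if it is stable under fusion and conjugation. It is then a braided fusion category, and it may have the following properties.

- **(F)** Its fusion rules are those of a finite group.
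- **(K)** It has a fiber functor, i.e. it is the representation category of a Hopf algebra.
- **(G)** It has a DHR gauge group, acting on a field algebra as in [3].

Each property forces integral statistical dimensions $d_a$. We will see that (G) implies the other two, and that whenever we find (K), the Hopf algebra is a Kac algebra acting on a field algebra.

Most of the answer concerns what we call the *dihedral theories*, labelled by an integer $n$. These are level two $\widehat{\mathfrak{so}}(n)$ for $n\ge5$, the theories ${\sf Orb}_N$ for $n=2N\ge4$, and, for $n=3$, level four $\widehat{\mathfrak{sl}}(2)$ and level one $\widehat{\mathfrak{sp}}(8)$. Their untwisted sectors are $1$, a simple sector $J$, and sectors $\phi_a=\phi_{-a}$ of dimension 2, with $0\neq a\in\mathbb Z_n$. (*Simple* means of dimension 1.) For even $n$, $\phi_{n/2}$ splits into two simple sectors. The twisted sectors have dimension $\sqrt n$ for odd $n$ and $\sqrt{n/2}$ for even $n$. For a divisor $j<n/2$ of $n$, let $\mathcal U_j$ be the closed set generated by $\phi_j$.

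**Main result.** *In the WZW theory of any simple Lie algebra at any positive integral level, and in the $c=1$ circle and orbifold theories, the closed sets with at least one of the three properties are exactly the following.* Here $h_a$ is the conformal weight.

| closed set | (F) | (K) | (G) |
|---|---|---|---|
| a group $A$ of simple sectors with ${\rm ord}(a)\,h_a\in\mathbb Z$ for all $a$ | yes | yes | $\hat A$ |
| any other group of simple sectors | yes | no | no |
| $\mathcal U_j$ with $n-j$ even | yes | yes | dihedral, of order $2n/j$ |
| $\mathcal U_j$ with $n-j$ odd; $M=n/2j$ | ${\rm Q}_M$ | $K_M$ | no |
| the two triality images of $\mathcal U_1$ for $n=8$ | ${\rm Q}_4$ | $K_4$ | no |
| the root lattice sectors of level three $\widehat{\mathfrak{sl}}(3)$ | yes | yes | ${\rm A}_4$ |

The Kac algebra $K_M$, of dimension $4M$, is described in section 5.

Thus the fusion rules found in [3] are correct, but the field algebras postulated there do not exist, for $\mathbb Z_{2N}$ with any $N$ or for ${\rm Q}_N$ with $N\ge2$. The group ${\rm Q}_N$ must be replaced by $K_N$. The odd series does have a gauge group. For $N\ge2$ the full set of sectors has none of the three properties.

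We also characterize (G) in an arbitrary rational theory, see (2.2), and decide (K) and (G) for the untwisted sectors of charge conjugation orbifolds of lattices of any rank, see (4.1).

Let us indicate what was known. Fiber functors were parametrized by Ostrik [4] for group-theoretical categories. Galindo, Gallego and Morales [5] did so for all equivariantizations, and decided their existence for a list of modular categories of small dimension. Naidu and Rowell [6] showed that the level two categories are group-theoretical when integral. The closed sets of WZW theories were classified by Sawin [7], and their dimension fields by Gannon and Schopieray [8].

Several entries of the table are also known: the criterion for simple sectors [9], the case $M=2$ [10], and the two non-abelian closed sets of level three $\widehat{\mathfrak{sl}}(3)$ [5, 11, 12]. The dihedral symmetry for odd $n$ is familiar, compare [6, 13]. To our knowledge the complete classification, the criteria (4.1) and the identification of the symmetry for general $M$ are new.

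Section 2 reduces (G) to a statement about sectors, and section 3 applies it to simple sectors. Untwisted orbifold sectors are treated in section 4 and their Kac algebra in section 5. Section 6 deals with twisted sectors and completes the proof. Two appendices supply a fact about cohomology and the list of integral dimensions.

## 2 DHR sectors and gauge groups

Let $\mathfrak A$ be a completely rational conformal net. It is strongly additive, its local algebras are type III factors, and its sectors form a unitary modular category with twists $\theta_a={\rm e}^{2\pi{\rm i}h_a}$. The WZW nets are of this kind and have the usual fusion rules and weights [14]. As in [3] we use intervals whose closure omits the point $-1$.

Property (G) means the following. There is a Hilbert space

$$\mathcal H=\bigoplus_{\alpha\in\hat G}\mathcal H_\alpha\otimes\mathbb C^{d_\alpha},\tag{2.1}$$

where $\mathcal H_\alpha$ runs once through the sectors in $\mathcal C$, and the vacuum belongs to the trivial representation. The observables act on the first factors and the group $G$ on the second. On $\mathcal H$ acts an irreducible isotonous net of $G$-invariant von Neumann algebras $\mathfrak F(I)$ with $\mathfrak F(I)^G=\mathfrak A(I)$. Finally, $\mathfrak F(I)$ commutes with the observables in intervals disjoint from $I$. These are the assumptions of [3, section 2], except that we do not impose covariance. Since $\mathcal C$ is finite, so is $G$.

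We claim that

> **(2.2)** *The following are equivalent.*
>
> (a) *$\mathcal C$ has property* (G).
>
> (b) *$\mathcal C\simeq{\rm Rep}\,G$ as a tensor category, for some finite group $G$.*
>
> (c) *$\mathcal C$ contains a Tannakian subcategory ${\rm Rep}\,\Gamma$ having trivial monodromy with all of $\mathcal C$. Its de-equivariantization consists of a group $A$ of simple sectors, and $\theta_a=\beta(a,a)$ for some $\Gamma$-invariant bicharacter $\beta$ of $A$.*

Condition (c) says that $\mathcal C$ arises from simple sectors of a local extension of $\mathfrak A$ by taking a $\Gamma$-orbifold. If $\mathcal C$ comprises all sectors, modularity forces $\Gamma=1$. So a rational theory with a non-simple sector never has a gauge group for all of its sectors.

Assume (a). The algebra $B=\mathfrak A(I)'\cap\mathfrak F(I)$ commutes with all observables, by relative locality and strong additivity. By (2.1) it therefore lies in the group algebra of $G$. The vacuum component defines a $G$-invariant character of $B$. Its support projection is invariant, so it lies in the center of $\mathfrak A(I)$ and equals $1$. Hence $B=\mathbb C$.

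By irreducibility, $G$ acts faithfully on $\mathfrak F(I)$ for large $I$, and this action is then outer. Every representation $V$ of $G$ is therefore carried by isometries $\psi_i\in\mathfrak F(I)$ with $\psi_i^*\psi_k=\delta_{ik}$ and $\sum_i\psi_i\psi_i^*=1$ [15]. The endomorphism $\rho_V(x)=\sum_i\psi_ix\psi_i^*$ is localized in $I$, and $\rho_V\rho_W=\rho_{V\otimes W}$.

Let $\chi_k$ be the isometries for $W$. An intertwiner $T$ from $\rho_V$ to $\rho_W$ lies in $\mathfrak A(I)$, and $\chi_k^*T\psi_i\in B=\mathbb C$. So the intertwiners are exactly ${\rm Hom}_G(V,W)$. For irreducible $V$, the map $\xi\mapsto(\psi_i^*\xi)_i$ on the vacuum sector embeds $\rho_V$ into a multiple of $\mathcal H_{\bar V}$. This proves (b).

The converse is a standard construction, which works for any unitary fiber functor $\Phi$, i.e. for $\mathcal C\simeq{\rm Rep}\,K$ with $K$ a Kac algebra. All fiber functors that we find are on group-theoretical categories, and these can be chosen unitary [11]. The dual $K^*$ is a Q-system in ${\rm Rep}\,K$, so it defines a relatively local extension $\mathfrak F\supset\mathfrak A$ on the space (2.1), with cyclic vacuum [16].

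This extension is a crossed product [15]. The algebra $\mathfrak F(I)$ is generated by $\mathfrak A(I)$ and fields $\psi_\rho(v)$, linear in $v\in\Phi(\rho)$, with $\rho$ localized in $I$. They obey

$$\begin{aligned}\psi_\rho(v)\,x&=\rho(x)\,\psi_\rho(v),&\psi_\rho(v)^*\psi_\rho(w)&=\langle v,w\rangle,\\ \psi_\rho(v)\psi_\sigma(w)&=\psi_{\rho\sigma}(v\otimes w),&T\,\psi_\rho(v)&=\psi_\sigma(\Phi(T)v)\end{aligned}\tag{2.3}$$

for observables $x$ and intertwiners $T:\rho\to\sigma$. The algebra $K$ acts on $v$, with fixed points $\mathfrak A(I)$. An operator commuting with $\mathfrak F$ acts on the vacuum by a scalar, and hence is a scalar. Taking $K=\mathbb CG$ gives (a).

To pass from (b) to (c) we use an argument of Davydov [17]. The braiding is an R-matrix $R\in\mathbb CG\otimes\mathbb CG$. The map $f\mapsto(f\otimes{\rm id})R$ is a Hopf algebra map on the functions on $G$. Its image is commutative, and thus equals $\mathbb CG_2$ for an abelian subgroup $G_2$. The other leg of $R$ gives an abelian subgroup $G_1$, and $R$ identifies $\hat G_1$ with $G_2$.

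Since $R$ commutes with all $g\otimes g$, both subgroups are normal and the identification is equivariant. Hence $G_1$ centralizes $G_2$, and $G_1G_2$ is an abelian normal subgroup supporting $R$. Now (c) holds with $\Gamma=G/G_1G_2$, with $A$ the character group of $G_1G_2$, and with $\beta(a,b)=(a\otimes b)(R)$.

Finally assume (c); a coprime version of the following reconstruction appears in [18]. A pointed braided category is determined by its twists [19]. So the de-equivariantization is the category of $A$-graded vector spaces with braiding $\beta$, and $\mathcal C$ is its equivariantization under a braided action of $\Gamma$ [20].

As $\beta$ is invariant, there is also a strict braided action, which just permutes the degrees. For each group element the two functors differ by a symmetric 2-cocycle on $A$, which is a coboundary. The two actions thus differ only in their composition isomorphisms, that is, by a cocycle $f\in Z^2(\Gamma,\hat A)$. Equivariant objects are then representations of the extension $G$ of $\Gamma$ by $\hat A$ defined by $f$, with their usual tensor product. This proves (b).

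## 3 Theories with only simple sectors

A group $A$ of simple sectors forms a category ${\rm Vec}_A^\omega$ with $\omega\in H^3(A,{\rm U}(1))$. It has a fiber functor precisely when $\omega=1$, and it is then ${\rm Rep}\,\hat A$. In that case we call $A$ *anomaly-free*. This is equivalent [9] to

$$\theta_a^{\,{\rm ord}(a)}=1\qquad\text{for all }a\in A.\tag{3.1}$$

Indeed, for $\omega=1$ the braiding is a bicharacter, which gives (3.1). Conversely, assume (3.1) for the generators $e_i$ of a decomposition of $A$ into cyclic groups. Put $\beta(e_i,e_i)=\theta_{e_i}$. Let $\beta(e_i,e_k)$ be the monodromy for $i<k$, and $1$ for $i>k$. Then $\beta$ extends to a bicharacter with $\beta(a,a)=\theta_a$, so $\omega=1$ by [19]. This establishes the first two rows of the table.

For the circle theory with $2N$ sectors and for level one $\widehat{\mathfrak{sl}}(2N)$, the generating sector has $2Nh=\frac12$ and $2Nh=N-\frac12$, respectively. So neither theory has a gauge group.

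The obstruction can be seen in the exchange relations of [3, section 4]. The vertex operator of charge one *anticommutes* with the observables of charge $2N$, so that relative locality fails. Our argument shows that no other choice of fields repairs this. In the tensor product of the two theories the diagonal sectors have $h_a=a/2$ and satisfy (3.1). Their description by free fermions in [3] is thus unaffected.

## 4 Charge conjugation orbifolds

Let $L$ be a positive definite even lattice. The lattice net has the simple sectors $a\in L^*/L$, with $h_a=(a,a)/2$ modulo integers. Let $\mathfrak A$ be its orbifold by a lift of $-1$. All twisted sectors of $\mathfrak A$ have weights in $\frac1{16}{\rm rank}\,L+\frac12\mathbb Z$ [21]. The dihedral theories are the cases $L=\sqrt{2N}\,\mathbb Z$, $L=A_{n-1}$ and $L=E_6$.

For a subgroup $A\subset L^*/L$, let $\mathcal U(A)$ consist of the sectors obtained by restricting those in $A$. We claim that

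> **(4.1)** *$\mathcal U(A)$ has property* (K) *if and only if $A$ has an anomaly-free subgroup of index at most two. It has property* (G) *if and only if $A$ is anomaly-free or $2A=0$.*

The lattice net is the extension of $\mathfrak A$ by the algebra $\Theta=1\oplus J$. The $\Theta$-modules form a category $\mathcal E$, graded into an untwisted and a twisted part, and the sector category of $\mathfrak A$ is $\mathcal E^{\mathbb Z_2}$ [22]. The $\Theta$-bimodules form the crossed product [23]

$$\mathcal D=\mathcal E\oplus\mathcal Ey ,$$

where $y$ is $\Theta$ with one action twisted by the automorphism $J\mapsto-J$. The bimodules in $\mathcal U(A)$ form a pointed category

$${\rm Vec}_D^\omega,\qquad D=A\rtimes\langle y\rangle,\qquad yay=-a.\tag{4.2}$$

On $A$, the class $\omega$ is that of section 3.

The essential point is that *$\omega$ is trivial on each subgroup $\langle ay\rangle\cong\mathbb Z_2$.* This restriction is measured by the Frobenius–Schur indicator $\nu(ay)=\pm1$, which we compute with the help of the twisted sectors.

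The Drinfeld center of $\mathcal D$ is the product of the sector category with its reverse. The forgetful functor sends $(i,k)$ to the product $\alpha_i^+\alpha_k^-$ of the two $\alpha$-inductions [24]. The formula of Ng and Schauenburg [25] therefore reads

$$\nu(ay)=\frac1{\dim\mathcal D}\sum_{i,k}\dim{\rm Hom}(\alpha_i^+\alpha_k^-,ay)\;d_id_k\,(\theta_i/\theta_k)^2.\tag{4.3}$$

We have $\alpha_i^+\in\mathcal E$. The monodromy of $J$ with $k$ is $+1$ for untwisted $k$ and $-1$ for twisted $k$. Accordingly $\alpha_k^-$ equals $\alpha_k^+$ or $y\alpha_k^+$. So a term of (4.3) can be non-zero only if $k$ is twisted, and then $i$ must be twisted too. But $\theta^2$ is constant on the twisted sectors. All terms are thus non-negative, and $\nu(ay)=1$.

By [4], fiber functors on $\mathcal U(A)$ come from subgroups $\Lambda\subset D$ with a trivialization of $\omega|_\Lambda$, such that $\Lambda\langle y\rangle=D$ and a certain 2-cocycle on $\Lambda\cap\langle y\rangle$ is non-degenerate. Since $\mathbb Z_2$ has no such cocycle, $\Lambda$ has index two and does not contain $y$. Thus

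$$\Lambda=B\cup(A\setminus B)\,y\tag{4.4}$$

for a subgroup $B\subset A$ of index at most two. By appendix A and the preceding paragraph, $\omega|_\Lambda$ is trivial exactly when $\omega|_B$ is. This proves the first half of (4.1).

If $A$ is anomaly-free, appendix A shows that $\omega$ is trivial on all of $D$. Then $\mathcal U(A)\simeq{\rm Rep}(\hat A\rtimes\mathbb Z_2)$. If $2A=0$, then $a\mapsto\theta_a^2$ is a character with values $\pm1$, and its kernel is anomaly-free. So there is a fiber functor. As all sectors of $\mathcal U(A)$ are then simple, section 3 gives (G).

Conversely, let $\mathcal U(A)\simeq{\rm Rep}\,G$ and $2A\ne0$. The sector $J$ is a character of $G$, with a kernel $G_0$ of index two. The algebra structure on $1\oplus J$ is unique. Computing the bimodules with the symmetric braiding of ${\rm Rep}\,G$ therefore identifies (4.2) with ${\rm Rep}\,G_0\rtimes\langle y\rangle$. Hence $G_0$ is abelian, and $\Lambda=\hat G_0$ is an *abelian* subgroup of the form (4.4) on which $\omega$ is trivial.

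If $\Lambda=A$, we are done. Otherwise commutativity of $\Lambda$ forces $2B=0$. The elements of $B$ then satisfy (3.1), and every $a\notin B$ has order four. The subcategory $\mathcal U(\langle a\rangle)$ is ${\rm Rep}\,G'$ for a non-abelian quotient $G'$ of order eight, and we apply the preceding paragraph to it.

- If $G'$ is quaternion, then $G'_0$ is cyclic. The subgroup (4.4) must then be $\langle a\rangle$.
- If $G'$ is dihedral, then it splits over $G'_0$. The whole bimodule category then has trivial cocycle.

In both cases $\theta_a^4=1$. So $A$ is anomaly-free, and (4.1) is proved.

Consider now the dihedral theories. A closed set of untwisted sectors containing a two-dimensional sector contains $J$. It is therefore $\mathcal U_j=\mathcal U(\langle j\rangle)$ for a divisor $j<n/2$ of $n$. The weight $h_j$ is $j(n-j)/2n$ for $L=A_{n-1}$, it is $j^2/2n$ for ${\sf Orb}_N$, and it is $2/3$ for $L=E_6$. In each case

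$$\theta_j^{\,n/j}=(-1)^{n-j}.\tag{4.5}$$

For even $n-j$, the group $\langle j\rangle$ is thus anomaly-free and the gauge group is dihedral. For odd $n-j$, $n$ is even and $j$ is odd. Then $\langle j\rangle$ is anomalous but $\langle2j\rangle$ is not, so (K) holds and (G) fails. The fusion rules are those of ${\rm Q}_{n/2j}$, as in [3].

In higher rank (K) can fail as well. For $L=\sqrt2\,\mathbb Z\oplus2\mathbb Z$, only two of the eight elements of $L^*/L$ satisfy (3.1).

On the other hand, (K) passes to the untwisted sectors of an orbifold by any larger finite group, since restriction to $\mathbb Z_2$ is a tensor functor. It therefore holds for the untwisted sectors of the tetrahedral, octahedral and icosahedral $c=1$ theories.

## 5 Theories with gauge symmetry $K_M$

Let $n-j$ be odd, so that $A=\langle j\rangle\cong\mathbb Z_{2M}$ with $M\ge2$. We claim that *every* fiber functor on $\mathcal U_j$ leads to the same Hopf algebra $K_M$. Its dual is generated by the entries of a $2\times2$ matrix $u$, with $\Delta(u_{ik})=\sum_lu_{il}\otimes u_{lk}$. Products of a diagonal and an off-diagonal entry vanish in either order, and

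$$\begin{gathered}u_{11}^2=u_{22}^2=p,\qquad u_{12}^2=u_{21}^2=1-p,\\ (u_{11}u_{22})^M=p,\qquad(u_{12}u_{21})^M=\lambda\,(1-p),\end{gathered}\tag{5.1}$$

with $\lambda=-1$. With self-adjoint $u_{ik}$ this is a Kac algebra. It belongs to Suzuki's family, and it is Masuoka's $\mathcal B_{4M}$ [26]. For $M=2$ it is the Kac–Paljutkin algebra.

Since $A$ is anomalous, the subgroup (4.4) is unique. It is the dihedral group $\Lambda$ of order $2M$ generated by $s=jy$ and $t=ysy$. A trivialization of $\omega|_\Lambda$ writes (4.2) as ${\rm Vec}_\Lambda\rtimes\langle y\rangle$. Hence $\mathcal U_j=({\rm Vec}_\Lambda)^{\mathbb Z_2}$, and the fiber functor is the forgetful one.

The algebra of matrix coefficients is therefore $\mathbb C\Lambda\oplus\mathbb C_\tau\Lambda$. Here the 2-cocycle $\tau$ is the tensor structure of the action of $y$. Let $p$ be the unit of the first summand.

The sector $\phi_j$ has a basis $e_1,e_2$ of degrees $s,t$. Its diagonal coefficients are $s,t\in\mathbb C\Lambda$. Its off-diagonal coefficients are non-zero elements of these two degrees in $\mathbb C_\tau\Lambda$. After rescaling $e_2$, the invariant vector in $\phi_j\otimes\phi_j$ is $e_1\otimes e_1+e_2\otimes e_2$. Its invariance gives the first line of (5.1).

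The second line follows from $(st)^M=1$, with some scalar $\lambda$. Conjugation by $u_{12}$ inverts $u_{12}u_{21}$, so $\lambda=\pm1$. These relations leave dimension at most $4M$, and hence they are complete.

For trivial $\omega$ and $\tau$, the same construction gives $\lambda=1$. So $\lambda=1$ would imply $\mathcal U_j\simeq{\rm Rep}\,D$, contrary to (4.1). This proves the claim.

We can also write down the exchange relations of the fields (2.3). Put $\theta=\theta_j$. On $\phi_{2j}\subset\phi_j\otimes\phi_j$, which is spanned by $e_1\otimes e_2$ and $e_2\otimes e_1$, the statistics operator equals $\theta$. On the vacuum it equals $\theta^{-1}$, because the invariant vector is symmetric. On $1\oplus J$ it exchanges the charges $(j,-j)$ and $(-j,j)$ and so is traceless. Its value on $J$ is thus $-\theta^{-1}$.

For doublets $\psi_i$ and $\psi_i'$ localized in disjoint intervals, in the appropriate order, we obtain

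$$\begin{aligned}\psi_1'\psi_2&=\theta\,\psi_1\psi_2',&\psi_1'\psi_1&=\theta^{-1}\psi_2\psi_2',\\ \psi_2'\psi_1&=\theta\,\psi_2\psi_1',&\psi_2'\psi_2&=\theta^{-1}\psi_1\psi_1'.\end{aligned}\tag{5.2}$$

This gives a check on the sign $\lambda$. The R-matrix in (5.2) defines a representation of (5.1) with $p=0$, in which $u_{12}u_{21}$ has the eigenvalues $\theta^{\pm2}$. So $\lambda=\theta^{2M}$, which is $-1$ by (4.5).

## 6 Twisted sectors

We first derive a restriction on fiber functors. Suppose $\mathcal C$ contains a simple sector $J$ of prime order $r$ with $\theta_J=1$. Put $\Theta=\bigoplus_iJ^i$, and let $\mathcal E$ be the category of $\Theta$-modules in $\mathcal C$.

For a fiber functor $\Phi$, the algebra $\Phi(\Theta)$ is a twisted group algebra of $\mathbb Z_r$, hence isomorphic to $\mathbb C^r$. Its modules form an $\mathcal E$-module category with *exactly $r$ irreducible objects*. For any of these objects $m$ and any sector $\sigma$, the free module $X=\sigma\otimes\Theta$ gives an object $X\otimes m$ of length $d_\sigma$.

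Next let $X\in\mathcal E$ be irreducible with $\bar X\otimes X=\bigoplus_{a\in V}a$, where $V$ is an abelian group of invertible objects. Let $m$ be an irreducible object of any $\mathcal E$-module category, with stabilizer $V_m\subset V$. Frobenius reciprocity gives

$${\rm End}(X\otimes m)\cong\bigoplus_{a\in V_m}{\rm Hom}(m,a\otimes m).\tag{6.1}$$

The summand $a$ is spanned by the automorphism $t_a$ composed from isomorphisms $X\cong X\otimes a$ and $a\otimes m\cong m$. The product $t_at_b$ is a multiple of $t_{a+b}$, so (6.1) is a twisted group algebra of $V_m$. The commutator of $t_a$ and $t_b$ has the form $\gamma_X(a,b)\,\delta_m(a,b)$, with one factor coming from each of the two isomorphisms.

Now let $\mathcal C$ be a closed set of a dihedral theory that contains a twisted sector $\sigma$. We may assume that $d=d_\sigma$ is an integer, and thus $d\ge2$. As $J\sigma\ne\sigma$, the module $X$ is irreducible. The group $V\subset\mathbb Z_n$ is cyclic of order $d^2$. So the untwisted part of $\mathcal C$ is some $\mathcal U_j$ with $V\subset\langle j\rangle$; in particular $J\in\mathcal C$. We claim that either of (K) and (F) forces

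$$n=8,\qquad j=2.\tag{6.2}$$

Assume (K). Twisted group algebras of cyclic groups are commutative, so $X\otimes m$ has no multiplicities. Its length $d$ is then at most $r=2$. Hence $d=2$, $n=8$ and $V=2\mathbb Z_8$.

The algebra (6.1) now has dimension two, so $V$ moves $m$. If $j$ were $1$, all of $\mathbb Z_8$ would act on the two irreducible objects, and $2\mathbb Z_8$ would fix them. Thus $j=2$.

Assume instead (F), with a group $G$. The grading into untwisted and twisted sectors is given by a central element $z$ of order two. The kernel $G_0$ of $J$ contains $z$, and $\phi_j$ is a faithful representation of $G/\langle z\rangle$. Since $J\phi_j=\phi_j$, it restricts to a sum $\chi\oplus\chi'$ of characters of $G_0$. It is self-conjugate, so there are two cases.

- If $\chi'=\bar\chi$, then $G_0/\langle z\rangle$ is cyclic and $G_0$ is abelian. Every irreducible representation of dimension greater than one is then induced from $G_0$, and so is fixed by $J$. This contradicts $J\sigma\neq\sigma$.
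- If $\chi^2=\chi'^2=1$, then $d^2\le n/j=|G_0/\langle z\rangle|\le4$. This gives (6.2).

In the case (6.2), $\mathcal C$ consists of $\mathcal U_2$, $\sigma$ and $J\sigma$, so there are at most two such sets. Both occur as images of $\mathcal U_1$ under automorphisms of the net. For $\widehat{\mathfrak{so}}(8)$ these are the triality automorphisms. The theory ${\sf Orb}_4$ is the $\mathbb Z_2\times\mathbb Z_2$ orbifold of level one $\widehat{\mathfrak{sl}}(2)$, and there they are the permutations of the three rotation axes.

The remaining theory ${\sf Orb}_1$ has only simple sectors. Its twisted sectors have order eight and weights $1/16$ and $9/16$, so they violate (3.1).

By appendix B, only level three $\widehat{\mathfrak{sl}}(3)$ is left. Here $J$ has order three. Apart from simple sectors there are two closed sets [7]: the root lattice sectors $1,J,J^2,\mathbf8$, with $d_{\mathbf 8}=3$ and $h_{\mathbf8}=1/2$, and the set of all ten sectors.

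In $\mathcal E$, the sector $\mathbf8$ splits into three invertible objects of twist $-1$, which $\mathbb Z_3$ permutes cyclically. Together with the unit they form the group $V=\mathbb F_4$. Let $\varpi$ generate $\mathbb F_4^\times$. The bicharacter

$$\beta(a,b)=(-1)^{{\rm Tr}(\varpi ab^2)}$$

is invariant, and $\beta(a,a)=-1$ for $a\ne0$. By (2.2) the root lattice sectors have a gauge group. It is the extension ${\rm A}_4$ of $\mathbb Z_3$ by $\hat V$.

The other six sectors have dimension 2. They give two objects $X,\bar X$ of $\mathcal E$ with $X\otimes X=2\bar X$ and $\bar X\otimes X=X\otimes\bar X=\bigoplus_{a\in V}a$. Apply (6.1) to the module category $\mathcal E$ itself, with $m=X$. Since ${\rm End}(X\otimes X)$ is non-commutative and ${\rm End}(\bar X\otimes X)$ is commutative, $\gamma_X/\gamma_{\bar X}$ is the unique non-trivial alternating bicharacter of $V$.

Consequently, for any $V$-fixed $m$ in any module category, one of $X\otimes m$ and $\bar X\otimes m$ has a commutative endomorphism algebra of dimension four. It then contains four different irreducible objects. But a fiber functor would give a module category with only three, one of which is fixed by the 2-group $V$. So the full set does not have (K).

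It does not have (F) either. The group would have order 36, with a central element of order three lying in the kernel $G_0$ of $J$. Then $G_0$, of order 12, would be abelian and normal of index three. This excludes irreducible representations of dimension 2, and the proof of the main result is complete.

We have not classified the closed sets of semisimple WZW theories, nor those containing twisted sectors of lattice orbifolds other than the ones above.

## A The generalized dihedral groups

Let $B$ be a finite abelian group and $\Lambda=B\rtimes\langle z\rangle$, where $z$ has order two and acts by inversion. We show that *a class in $H^3(\Lambda,{\rm U}(1))$ is trivial if it is trivial on $B$ and on all subgroups $\langle bz\rangle$.*

Let $B/2B\cong\mathbb F_2^{\,r}$. By the Lyndon–Hochschild–Serre spectral sequence, the kernel of restriction to $B$ has order at most

$$|H^3(\mathbb Z_2,{\rm U}(1))|\cdot|H^2(\mathbb Z_2,\hat B)|\cdot|H^1(\mathbb Z_2,H^2(B,{\rm U}(1)))|=2^{\,1+r+r(r-1)/2}.\tag{A.1}$$

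Here we used that $z$ inverts characters and fixes alternating bicharacters.

Let $x_1,\dots,x_r,\zeta:\Lambda\to\mathbb F_2$ be the coordinates of the quotient $B/2B\times\langle z\rangle$. The cup products $\zeta^3$, $\zeta^2x_i$ and $\zeta x_ix_k$ with $i<k$ give classes in $H^3(\Lambda,{\rm U}(1))$ that vanish on $B$.

A linear combination of them restricts on $\langle bz\rangle$ to $P(b)$ times the non-trivial class, where $P$ is the corresponding combination of $1$, $x_i$ and $x_ix_k$. These monomials are linearly independent functions on $\mathbb F_2^{\,r}$. So the combinations are distinguished by their restrictions. Their number equals (A.1), so they exhaust the kernel, and the statement follows.

## B Statistical dimensions

Consider a closed set of the level $k$ WZW theory of $\mathfrak g$ that has integral dimensions and contains a non-simple sector. We show that the theory is dihedral or is level three $\widehat{\mathfrak{sl}}(3)$. This list is not new, compare [8], but a short derivation is possible.

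By Sawin's theorem [7], a closed set containing a non-simple sector contains all sectors in the root lattice, unless $k=2$ and $\mathfrak g$ is orthogonal or $E_7$. The orthogonal cases are dihedral. For $E_7$ at level two, the non-simple sectors have dimensions $\sqrt2$, $\varphi$ and $\sqrt2\,\varphi$, where $\varphi$ is the golden ratio.

We may thus assume that all root lattice sectors have integral dimension. Then $d_\lambda^2=d_{\lambda\otimes\bar\lambda}\in\mathbb Z$ for every $\lambda$. At level one, and for $\mathfrak g$ not symplectic, only the dimensions $1$, $\sqrt2$ and $\varphi$ occur.

Write $[x]_\ell=\sin(\pi x/\ell)/\sin(\pi/\ell)$. For $\ell\ge3$ and $\ell\ne4,6$ there is an integer between $\ell/4$ and $3\ell/4$ that is prime to $2\ell$. Namely, one can take the odd one of $(\ell\pm1)/2$, or $\ell/2-1$, or $\ell/2-2$, according as $\ell$ is odd, $0$ or $2$ modulo $4$. The corresponding Galois automorphism sends $[x]_\ell$, for integral $x$, to a number of modulus less than $\sqrt2$. It preserves the modulus of any $d$ with $d^2\in\mathbb Z$. Let $d$ be the dimension of the defining representation.

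- For $\mathfrak{sl}(n)$ and $k\ge2$, we have $d=[n]_{n+k}\ge[2]_{n+k}\ge\sqrt2$. Hence $n+k\in\{4,6\}$. The case $n=k=2$ has dimensions $1,\sqrt2,1$. There remain $(n,k)=(2,4),(3,3),(4,2)$, and $\mathfrak{sl}(4)=\mathfrak{so}(6)$.
- For $\mathfrak{so}(n)$ with $n\ge7$ and $k\ge3$, we have $d=1+[n-1]_{n+k-2}>1+\sqrt2$, which is impossible.
- For $\mathfrak{sp}(2n)$ with $n\ge2$, we have $d=[2n+1]_\ell-1$ with $\ell=2(n+k+1)$. If $k\ge2$ and $\ell\ge12$, then $d\ge[5]_\ell-1\ge1+\sqrt3$, which is impossible. This leaves $\mathfrak{sp}(4)=\mathfrak{so}(5)$ at level two. For $k=1$, $d=2\cos(\pi/(n+2))$, so $n=4$ or $n=2$. The latter has dimensions $1,\sqrt2,1$.

For exceptional $\mathfrak g$ and $k\ge2$, the adjoint sector must have integral dimension. Let $g$ be the dual Coxeter number and $S(x)=2\sin(\pi x/(k+g))$. The quantum Weyl formula reduces to

$$d_{\rm ad}=\frac{S(g+1)}{S(1)}\cdot\frac{S(5g/6-1)}{S(g/6+1)}\cdot\frac{S(2g/3)}{S(g/3)}.\tag{B.1}$$

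Each $S(x)$ here is a non-zero algebraic integer whose conjugates have modulus at most 2. Taking norms shows that an integral $d_{\rm ad}$ is at most 8. Each of the three ratios increases with $k$, because $t\cot t$ decreases on $(0,\pi)$. It therefore suffices to evaluate (B.1) until it exceeds 8. To two decimals one finds:

| | $k=2$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $G_2$ | 1.88 | 3.79 | 5.45 | 6.81 | 7.91 | $>8$ |
| $F_4$ | 1.92 | 4.45 | 7.30 | $>8$ | | |
| $E_6$ | 1.80 | 4.24 | 7.11 | $>8$ | | |
| $E_7$ | 1.62 | 3.79 | 6.43 | $>8$ | | |
| $E_8$ | 1.41 | 3.23 | 5.42 | 7.95 | $>8$ | |

None of the values below 8 is an integer.
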